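# A Predicative Frege's Theorem and the Limits of Predicative Abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much arithmetic abstraction principles yield when comprehension is restricted to $\Delta^1_1$-formulas. The main results are: (i) Basic Law V and Russell's principle for isomorphism types together prove Frege's Theorem, and the second-order arithmetic they prove is exactly $\Delta^1_2\text{-}\mathsf{CA}_0$, whereas Basic Law V and Hume's Principle together do not interpret first-order Peano arithmetic; (ii) abstraction operators can be added to every countable model of certain choice and coding axioms without adding objects or relations, so that predicative abstraction is conservative over these axioms; and (iii) the predicative theory of all abstraction principles is mutually interpretable with second-order Peano arithmetic, while the theory of all permutation-invariant ones is mutually interpretable with first-order Peano arithmetic.

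**Keywords:** Frege's Theorem, Basic Law V, Hume's Principle, abstraction principles, interpretability, conservativeness

**MSC:** 03F35, 03F25, 03C62

## 1. Introduction, Definitions, and Overview of Main Results

### 1.1 Introduction

Frege's Theorem says that second-order arithmetic $\mathsf{PA}^2$ can be developed from Hume's Principle. It is the technical basis of Wright's neo-logicism [26], and its proof uses impredicative comprehension. If comprehension is cut back to $\Delta^1_1$-formulas, then even Basic Law V becomes consistent [7]. It is therefore natural to ask how much mathematics abstraction principles deliver under this restriction (cf. [5]). Following the literature, we call the restricted theories *predicative*. The word describes the form of their comprehension axioms, and does not imply that their theorems are predicative in Feferman's sense.

Walsh [22] showed that predicative Hume's Principle does not interpret $\mathsf{ACA}_0$. He obtained hyperarithmetic analysis from Basic Law V by adding an axiom which asserts that the natural numbers exist. Later he recovered $\mathsf{PA}^2$ from infinitely many abstraction principles, designed one by one to deliver the instances of comprehension [24]. This leaves three questions. Can Frege's Theorem be proved predicatively from a few classical abstraction principles? How strong can predicative abstraction be? And is it conservative, as neo-logicists want abstraction to be?

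We answer the first two questions, and we answer the third for base theories with enough choice and coding. The theories are defined in §1.2, and the results are summarized in §1.3.

### 1.2 Definition of the Signatures and Theories

The *pure* signature has a sort for objects, a sort for $n$-ary relations for each $n\geq1$, and the predication relations. Unary relations are called *concepts*, and $V$ is the universal concept. All theories include extensionality. The *sections* of a relation $R$ are the relations $R[\bar x]=\{\bar y:R\bar x\bar y\}$, including $R$ itself. We often regard $R$ as the *family* of its sections.

**Definition 1.** Let $E(R,S)$ be a pure formula whose only free variables are two relation variables of the same arity. Its *abstraction principle*, which uses a new operator $\partial_E$ from relations to objects, is
$$\partial_ER=\partial_ES\leftrightarrow E(R,S).$$
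We name three such formulas.

- $\mathsf{BL}$ says that two concepts are equal. This gives Basic Law V, with operator $\partial$.
- $\mathsf{HP}$ says that two concepts are equinumerous. This gives Hume's Principle, with operator $\#$.
- $\mathsf{RN}$ says that a bijection between the fields of two binary relations carries one onto the other. This gives the principle of *relation-numbers* [19, Ch. 6], with operator $\tau$.

The last principle extends Cantor's order types to all binary relations. It contains Hume's Principle, since one can define $\#X$ as the relation-number of the identity on $X$. With full comprehension it falls to the Burali-Forti paradox (cf. [14]).

A formula is *arithmetical* if it has no relation quantifiers. It is $\Sigma^1_1$ (resp. $\Pi^1_1$) if it is an arithmetical formula preceded by existential (resp. universal) relation quantifiers.

**Definition 2.** Let $\mathcal E$ be a set of formulas as in Definition 1.

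(i) The theory $\Delta^1_1[\mathcal E]$ consists of their abstraction principles and the schema
$$\forall\bar x\,(\varphi\leftrightarrow\psi)\rightarrow\exists R\,\forall\bar x\,(R\bar x\leftrightarrow\varphi),$$
where $\varphi$ is $\Sigma^1_1$ and $\psi$ is $\Pi^1_1$. Here sections are only abbreviations, and the operators apply only to variables.

(ii) The theory $\Sigma^1_1[\mathcal E]$ has function symbols for sections, with their defining axioms. It also has the abstraction principles, arithmetical comprehension, and for $\Sigma^1_1$-formulas $\varphi$ the choice schema
$$\forall\bar x\,\exists X\,\varphi(\bar x,X)\rightarrow\exists R\,\forall\bar x\,\varphi(\bar x,R[\bar x]).$$

Parameters and operators may occur in all schemata.

Thus $\Delta^1_1[\mathsf{BL}]$ is the theory $\Delta^1_1\text{-}\mathsf{BL}_0$ of [22], while (ii) is the setting of [24]. The theory $\Sigma^1_1[\mathcal E]$ includes $\Delta^1_1[\mathcal E]$ by the proof of [22, Prop. 6].

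**Definition 3.** Let $\mathsf{All}$ be the set of $E$ which $\Sigma^1_1[\emptyset]$ proves to be equivalence relations. Let $\mathsf{Log}$ be the set of $E\in\mathsf{All}$ for which it also proves $E(R,\pi R)$ for every $R$ and every permutation $\pi$ of the objects. Let $\mathsf{Log}_1$ consist of the members of $\mathsf{Log}$ which concern concepts.

The theory $\Sigma^1_1[\mathsf{All}]$ is Walsh's predicative Fregean theory $\mathsf{PFT}$. The invariance which defines $\mathsf{Log}$ is a standard criterion for an abstraction principle to count as *logical* (cf. [1], [8]). Both $\mathsf{HP}$ and $\mathsf{RN}$ are logical, and $\mathsf{BL}$ is not.

### 1.3 Summary of Results

We write $\leq_{\mathrm I}$, $<_{\mathrm I}$ and $\equiv_{\mathrm I}$ for interpretability, strict interpretability and mutual interpretability.

The earlier results are as follows. Frege's own argument yields $\Pi^1_1\text{-}\mathsf{CA}_0$ from Hume's Principle with $\Pi^1_1$-comprehension (cf. [17], [22, §2.2]). Basic Law V with arithmetical comprehension has the strength of Robinson's $\mathsf Q$ ([11], [13], [21]), and the systems of Heck and of Ferreira and Wehmeier are finitistically consistent [6]. Walsh used the constructible hierarchy to prove $\mathsf{PFT}$ consistent [23], and he showed that $\mathsf{PA}^2\leq_{\mathrm I}\mathsf{PFT}$ [24]. Mackereth and Avigad [18] showed that impredicative Hume's Principle is not conservative over pure second-order logic, even in Field's weak sense.

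Our first main result is a predicative Frege's Theorem. The theory $\Delta^1_1[\mathsf{BL},\mathsf{RN}]$ proves that the natural numbers, as Frege defined them, form a concept and satisfy the Peano axioms (Theorem 10). It proves exactly those sentences about them which $\Delta^1_2\text{-}\mathsf{CA}_0$ proves (Corollary 20). Neither principle can be dropped, and $\mathsf{RN}$ cannot be weakened to $\mathsf{HP}$ (Theorems 26 and 34).

Our second main result is an expansion theorem (Theorems 17–18). The earlier consistency proofs just cited build special models. We show that every countable model of some purely second-order axioms carries the abstraction operators. For example, $\Delta^1_1\text{-}\mathsf{BL}_0$ is conservative over every extension of $\Sigma^1_1\text{-}\mathsf{AC}_0$.

Our third set of results fixes the limits of the method, for all principles and for the logical ones. Figure 1 collects the conclusions.

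| Theory | Strength | Reference |
|---|---|---|
| $\Sigma^1_1[\mathsf{All}]=\mathsf{PFT}$ | $\equiv_{\mathrm I}\mathsf{PA}^2$ | Corollary 21 |
| $\Sigma^1_1[\mathsf{BL},\mathsf{Log}_1]$ | equiconsistent with $\mathsf{PA}^2$ | Theorem 27 |
| $\Delta^1_1[\mathsf{BL},\mathsf{RN}]$ and $\Sigma^1_1[\mathsf{BL},\mathsf{RN}]$ | $\equiv_{\mathrm I}\Delta^1_2\text{-}\mathsf{CA}_0$ | Theorem 22 |
| $\Delta^1_1[\mathsf{Log}_1]$ and $\Sigma^1_1[\mathsf{Log}]$ | $\equiv_{\mathrm I}\mathsf{PA}$ | Theorem 26 |
| $\Sigma^1_1[\mathsf{BL},\mathsf{HP}]$ | $<_{\mathrm I}\mathsf{PA}$ | Theorem 34 |

*Figure 1. The strength of predicative abstraction.*

Let $\mathsf{DC}$ be the schema of dependent choice in second-order arithmetic:
$$\forall n\,\forall X\,\exists Y\,\eta(n,X,Y)\rightarrow\forall X\,\exists Z\,\big(Z[0]=X\ \&\ \forall n\,\eta(n,Z[n],Z[n+1])\big).$$
We use the following standard facts.

**Proposition 4.** Let $W$ be a computably enumerable theory.

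(i) If $U$ is $\mathsf{PA}$ or $\mathsf{PA}^2$, and $U$ proves the consistency of each finite subtheory of $W$, then $W\leq_{\mathrm I}U$.

(ii) If $W$ is consistent, then $W$ does not interpret $\mathsf{PA}+\mathrm{Con}(W)$.

(iii) $\Delta^1_2\text{-}\mathsf{CA}_0$ proves $\Sigma^1_2$-choice. Hence in this theory the $\Sigma^1_2$-formulas are closed under number quantifiers.

(iv) $\mathsf{PA}^2+\mathsf{DC}$ proves the consistency of each of its finite subtheories, and it is conservative over $\mathsf{PA}^2$ for $\Pi^1_4$-sentences.

*Proof.* For (i), (ii) and the first half of (iv), see [12, Ch. III]. For the rest, see [20, §VII.6]. ∎

## 2. Frege's Theorem from Basic Law V and Relation-Numbers

The obstacle to a predicative Frege's Theorem is the ancestral, which is defined by a $\Pi^1_1$-formula. We show that it can be expressed by the failure of an isomorphism, and hence by an inequation between relation-numbers.

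### 2.1 Generalities

**Proposition 5.** For $E\in\mathcal E$, the theory $\Delta^1_1[\mathcal E]$ proves that the graph of $\bar x\mapsto\partial_E(R[\bar x])$ exists for every family $R$. If $\mathsf{BL}\in\mathcal E$, it proves that there are two objects $\bot\neq\top$ and an injective function $(x,y)\mapsto\langle x,y\rangle$ whose graph exists.

*Proof.* The equation $y=\partial_E(R[\bar x])$ can be written both as $\exists X(X=R[\bar x]\ \&\ \partial_EX=y)$ and as $\forall X(X=R[\bar x]\to\partial_EX=y)$. For the second claim, put $\bot=\partial\emptyset$, $\top=\partial V$ and $\langle x,y\rangle=\partial\{\partial\{x\},\partial\{x,y\}\}$. ∎

For the rest of §2 we work in $\Delta^1_1[\mathsf{BL},\mathsf{RN}]$. A *marked graph* is a tuple $(D,H,u,v)$, where $H$ is an irreflexive binary relation on the concept $D$ and $u,v\in D$.

**Proposition 6.** To each marked graph $\mathfrak G$ one can assign a binary relation $R_{\mathfrak G}$, arithmetically definable from it, so that $\mathfrak G\cong\mathfrak G'$ if and only if $\tau R_{\mathfrak G}=\tau R_{\mathfrak G'}$. Hence for any two families of marked graphs, the relation $\{\bar y:\mathfrak G_{\bar y}\cong\mathfrak G'_{\bar y}\}$ exists.

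*Proof.* Replace each $x\in D$ by $\langle\bot,x\rangle$, and fix three objects $a,b,c$ of the form $\langle\top,y\rangle$. Let $R_{\mathfrak G}$ consist of $H$, loops at $a,b,c$, the pairs $(a,b),(b,c),(b,u),(c,v)$, and the pairs $(a,x)$ for $x\in D$.

An isomorphism between two such relations permutes the three looped points. It fixes each of them, because of the pairs $(a,b)$ and $(b,c)$. So it restricts to an isomorphism of the marked graphs. The converse is clear, and the last claim follows from Proposition 5. ∎

### 2.2 The Natural Numbers

Let $G$ be a binary relation. Call a concept $X$ *$G$-saturated* if $Gxy$ implies $x\in X\leftrightarrow y\in X$. Write $v\in C(G,u)$ if $v$ belongs to every $G$-saturated concept which contains $u$.

**Proposition 7.** For each family $G$ of binary relations, $\{(\bar y,u,v):v\in C(G[\bar y],u)\}$ exists.

*Proof.* Consider a single binary relation $G$. Let $D$ consist of the pairs $\langle x,e\rangle$ with $e\in\{\bot,\top\}$. Let $H$ link $\langle x,e\rangle$ to $\langle y,e\rangle$ whenever $Gxy$ and $x\neq y$. By Proposition 6, it suffices to show that
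$$v\notin C(G,u)\iff(D,H,\langle u,\bot\rangle,\langle v,\bot\rangle)\cong(D,H,\langle u,\bot\rangle,\langle v,\top\rangle).$$
Suppose that $X$ is saturated, contains $u$ and omits $v$. Then exchanging $\langle x,\bot\rangle$ with $\langle x,\top\rangle$ for all $x\notin X$ is an isomorphism.

Conversely, suppose that $f$ is an isomorphism. Let $X$ consist of the $x$ such that $f\langle x,\bot\rangle$ has second coordinate $\bot$. Since $H$ only links points with the same second coordinate, $X$ is saturated. It contains $u$ and omits $v$. ∎

Put $sx=\langle\bot,x\rangle$ and $z=\langle\top,\top\rangle$. Then $s$ is injective and $z$ is not in its range. Let $N=C(s,z)$, which is an $s$-saturated concept.

**Proposition 8.** Every concept which contains $z$ and is closed under $s$ includes $N$. Further, there is a family $(K_n)_{n\in N}$ such that $K_z=\emptyset$, $n\notin K_n$ and $K_{sn}=K_n\cup\{n\}$.

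*Proof.* For $y\in N$, let $s_y$ be the graph of $s$ with the pair $(y,sy)$ removed, and let $I_y=C(s_y,z)$. This family exists by Proposition 7. Call $J$ a *segment to $y$* if $J$ is $s_y$-saturated, contains $z$ and $y$, and omits $sy$.

Every segment to $y$ includes $I_y$. Moreover, if there is a segment to $y$, then $I_y$ is one. Indeed, $I_y$ then omits $sy$. If it also omitted $y$, it would be $s$-saturated, and so would include $N$, which contains $y$.

The concept $\{z\}$ is a segment to $z$. If $J$ is a segment to $y$, then $y\neq sy$ and $ssy\notin J$, and it follows that $J\cup\{sy\}$ is a segment to $sy$. If $J$ is a segment to $sy$, then $y\neq sy$ and $y\in J$, and it follows that $J\setminus\{sy\}$ is a segment to $y$.

Now let $X$ contain $z$ and be closed under $s$. Form the concept
$$Y=\{y\in N:I_y\text{ is a segment to }y\text{ and }I_y\subseteq X\}.$$
An element $y$ of $N$ is in $Y$ just when some segment to $y$ is included in $X$. By the previous paragraph, $Y$ contains $z$ and is $s$-saturated. So $N\subseteq Y\subseteq X$.

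Taking $X=V$, we see that each $I_y$ is the least segment to $y$. Hence $I_z=\{z\}$ and $I_{sy}=I_y\cup\{sy\}$. Put $K_y=I_y\setminus\{y\}$. ∎

**Definition 9** (Frege). Let $0=\#\emptyset$. Let $P(a,b)$ say that $b=\#X$ and $a=\#(X\setminus\{x\})$ for some $X$ and some $x\in X$. A *natural number* is an object which belongs to every concept that contains $0$ and is closed under $P$.

For a sentence $\sigma$ of second-order arithmetic, $\sigma^F$ says that $\sigma$ holds of the natural numbers and the concepts of natural numbers. Here successor is $P$, and the operations are cardinal sum and product.

**Theorem 10.** The theory $\Delta^1_1[\mathsf{BL},\mathsf{RN}]$ proves that the natural numbers form a concept, and it proves $\sigma^F$ for each axiom $\sigma$ of $\mathsf{ACA}_0$.

*Proof.* The function $\nu(n)=\#K_n$ on $N$ exists by Proposition 5. We use the elementary fact [22, Prop. 18(iii)] that, for $x\in X$ and $y\in Y$,
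$$\#X=\#Y\iff\#(X\setminus\{x\})=\#(Y\setminus\{y\}).\tag{1}$$
It shows that $P(\nu n,b)$ holds just when $b=\nu(sn)$. So the range of $\nu$ contains $0$ and is closed under $P$. By Proposition 8, it is included in every concept with these two properties. Hence it is the concept of the natural numbers.

By (1) and induction on $m$, the equation $\nu m=\nu n$ implies $m=n$. So $\nu$ is an isomorphism from $(N,z,s)$ onto the natural numbers with $0$ and $P$.

Using pairs, we can form the families of disjoint unions $K_m\sqcup K_n$ and of products $K_m\times K_n$. By Proposition 5, the relations
$$\{(m,n,k):\#(K_m\sqcup K_n)=\nu k\}\quad\text{and}\quad\{(m,n,k):\#(K_m\times K_n)=\nu k\}$$
exist. They are single-valued since $\nu$ is injective. Now $K_m\sqcup K_{sn}$ is $K_m\sqcup K_n$ with one more point, and $K_m\times K_{sn}$ is equinumerous with $(K_m\times K_n)\sqcup K_m$. Induction on $n$ therefore shows that both operations are total and satisfy their recursion equations. Arithmetical comprehension is inherited from the ambient theory. ∎

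### 2.3 The $\Delta^1_2$-Comprehension Schema

The next proof is a version of the known argument that isomorphism of countable structures is $\Sigma^1_1$-complete (cf. [10]).

**Theorem 11.** If $\Delta^1_2\text{-}\mathsf{CA}_0\vdash\sigma$, then $\Delta^1_1[\mathsf{BL},\mathsf{RN}]\vdash\sigma^F$.

*Proof.* In $\mathsf{ACA}_0$, each $\Sigma^1_1$-formula is equivalent to the statement that a non-empty tree $T$ has an infinite path, where $T$ is arithmetically defined from the free variables [20, §V.1].

Let $D$ be the set of pairs $(n,F)$ such that $F$ is a finite set of nodes of $T$ of length $n$. For $(n+1,F)\in D$, let $F^-$ be the set of nodes with an odd number of children in $F$. Let $H$ link $(n+1,F)$ to $(n,F^-)$. Put $r_0=(0,\emptyset)$ and $r_1=(0,\{\text{root}\})$. We claim that
$$T\text{ has a path}\iff(D,H,r_0,r_0)\cong(D,H,r_1,r_1).$$

The operation $F\mapsto F^-$ commutes with symmetric difference. So if $f$ is a path, then $(n,F)\mapsto(n,F\mathbin\triangle\{f{\restriction}n\})$ is an isomorphism. Conversely, an isomorphism sends the sequence $(n,\emptyset)$ to a sequence $(n,F_n)$ with $F_0=\{\text{root}\}$ and $F_{n+1}^-=F_n$. Every node in $F_n$ then has a child in $F_{n+1}$, and taking least children gives a path.

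By Proposition 6, each $\Pi^1_1$-formula of arithmetic is thus equivalent to a formula
$$\exists R\,\exists S\,(R=R_{\mathfrak G}\ \&\ S=R_{\mathfrak G'}\ \&\ \tau R\neq\tau S),$$
where the first two conjuncts are arithmetical. So each $\Sigma^1_2$-formula of arithmetic is equivalent to a $\Sigma^1_1$-formula containing $\tau$, and dually for $\Pi^1_2$. Hence $\Delta^1_1$-comprehension gives $\Delta^1_2$-comprehension on the natural numbers. ∎

**Remark 12.** To obtain $\Pi^1_1\text{-}\mathsf{CA}_0$, these proofs use only arithmetical comprehension and Proposition 5. If sections are function symbols, then Proposition 5 is itself an instance of arithmetical comprehension. In that signature one therefore gets Frege's Theorem and $\Pi^1_1\text{-}\mathsf{CA}_0$ with no relation quantifier in any comprehension formula.

## 3. Expansions of Countable Models and Associated Results

In this section $L$ is a countable signature which may extend the pure one by symbols on objects. The members of $\mathcal E$ may be $L$-formulas, and the schemata of Definition 2 allow the symbols of $L$.

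### 3.1 The Base Theory and Partial Operators

**Definition 13.** An $L$-formula is *$\mathcal E$-arithmetical* if it is built by connectives and object quantifiers from atomic formulas and formulas $E(R[\bar x],S[\bar y])$ with $E\in\mathcal E$. Prefixing existential relation quantifiers gives the $\Sigma^1_1(\mathcal E)$-formulas. The $L$-theory $\mathsf{Base}[\mathcal E]$ has the following axioms:

(a) each $E\in\mathcal E$ is an equivalence relation;

(b) comprehension for $\mathcal E$-arithmetical formulas;

(c) choice for $\Sigma^1_1(\mathcal E)$-formulas;

(d) there are two objects, and every equivalence relation on $k$-tuples of objects is the kernel of a function from $k$-tuples to objects.

**Remark 14.** No abstraction operator occurs in this theory. If $\mathsf{BL}\in\mathcal E$, then $\Sigma^1_1[\mathcal E]$ proves all of it. For (b) and (c), replace $E$ by equality of abstracts. For (d), send a tuple to the extension of its equivalence class, using pairs to code tuples.

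Fix a countable model $\mathcal M$ of $\mathsf{Base}[\mathcal E]$. All relations and functions below belong to $\mathcal M$. Call a concept *large* if $V$ injects into it. By (d) there is a pairing function, so a large concept includes any finite number of disjoint large concepts. Hence it remains large after finitely many objects are removed.

**Definition 15.** A *condition* $p$ consists of a large concept $A^p$, its *reservoir*, and for each $E\in\mathcal E$ a concept $D^p_E$ and a family $F^p_E$. We require that:

- $D^p_E$ is disjoint from $A^p$, and is empty for all but finitely many $E$;
- the sections $F^p_E[a]$ for $a\in D^p_E$ are pairwise $E$-inequivalent.

We write $q\leq p$ if $A^q\subseteq A^p$ and, for each $E$, we have $D^p_E\subseteq D^q_E\subseteq D^p_E\cup A^p$ and $F^q_E[a]=F^p_E[a]$ for $a\in D^p_E$.

An *entry* is a triple $(E,X,a)$, to be read as "$\partial_EX=a$".

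- $p$ *contains* this entry if $a\in D^p_E$ and $E(X,F^p_E[a])$.
- $p$ *covers* $(E,X)$ if it contains $(E,X,a)$ for some $a$.
- $p$ *permits* the entry if it contains it, or else $a\in A^p$ and $p$ does not cover $(E,X)$.

Two entries $(E,X,a)$ and $(E,Y,b)$ *clash* if $a=b\leftrightarrow E(X,Y)$ fails.

Two facts are immediate. If $q\leq p$, then $p$ permits every entry which $q$ permits. And an entry contained in $p$ clashes with no entry permitted by $p$.

**Proposition 16.** (i) If $p$ permits finitely many entries, no two of which clash, then some $q\leq p$ contains them all.

(ii) Let $B,B'\subseteq A^p$ be large and disjoint, and let finitely many pairs $(E,R)$ be given. Then some $q\leq p$ with reservoir $B'$ covers $(E,R[\bar x])$ for all these pairs and all $\bar x$.

*Proof.* For (i), add the missing entries and remove their values from the reservoir.

For (ii), split $B$ into pieces and treat the pairs in turn, so that it suffices to treat one pair. By (b), (d) and the largeness of $B$, there is a function $g$ into $B$ such that $g(\bar x)=g(\bar y)$ just when $E(R[\bar x],R[\bar y])$. Let $I$ consist of the $\bar x$ such that $p$ does not cover $(E,R[\bar x])$. Add $g(I)$ to $D_E$. By (c), we can choose $F_E[g(\bar x)]$ equivalent to $R[\bar x]$ for all $\bar x\in I$. ∎

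### 3.2 The Expansion Theorems

The counting argument in the next proof is adapted from the proof that decision-tree depth is bounded in terms of certificate sizes [4].

**Theorem 17.** Every countable model of $\mathsf{Base}[\mathcal E]$ has an expansion, with the same objects and relations, to a model of $\Delta^1_1[\mathcal E]$.

*Proof.* We build conditions $p_0\geq p_1\geq\cdots$, starting with reservoir $V$ and all $D_E$ empty. At the odd stages we use Proposition 16(ii) so that, for each $E$ and $R$, some $p_m$ covers all the sections of $R$ of the appropriate arity.

At the end, put $\partial_EX=a$ if some $p_m$ contains $(E,X,a)$. These operators are total and satisfy their abstraction principles. Each true entry $(E,X,\partial_EX)$ is permitted by every $p_m$.

At each even stage we treat a pair $\varphi_0(\bar x),\varphi_1(\bar x)$ of $\Sigma^1_1$-formulas with parameters. We must ensure that, if they define complementary relations in the expansion, then these relations belong to $\mathcal M$. Write
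$$\varphi_\epsilon(\bar x)\equiv\exists\bar X\,\theta_\epsilon(\bar x,\bar X,\partial_{E_1}U_1,\dots,\partial_{E_k}U_k).$$
Here $\theta_\epsilon$ is an arithmetical $L$-formula, and each $U_j$ is a parameter or one of $\bar X$. The $E_j$ and $U_j$ may depend on $\epsilon$.

An *$\epsilon$-certificate* for $\bar x$ is a tuple $(\bar X,\bar a)$ such that $\theta_\epsilon(\bar x,\bar X,\bar a)$ holds and no two of the entries $(E_j,U_j,a_j)$ clash. We identify it with its entries when we speak of containing, permitting and clashing. Then $\varphi_\epsilon(\bar x)$ holds in the expansion just when some $p_m$ contains an $\epsilon$-certificate for $\bar x$. In that case every $p_m$ permits this certificate.

Let $p$ be the current condition. There are three cases.

*Case 1: for some $\bar x$, the condition $p$ permits a $0$-certificate and a $1$-certificate which do not clash with each other.* Extend $p$ to contain both. Then both formulas will hold of $\bar x$.

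*Case 2: for some $\bar x$, some $q\leq p$ permits no certificate for $\bar x$.* Pass to $q$. Then neither formula will hold of $\bar x$.

*Case 3: otherwise.* We define $p=q_0\geq q_1\geq\cdots\geq q_{2k+1}$. Given $q_r$, take disjoint large $B,B'\subseteq A^{q_r}$. Since Case 2 fails, the condition obtained from $q_r$ by shrinking its reservoir to $B$ permits a certificate for each $\bar x$. This is a $\Sigma^1_1(\mathcal E)$ property of $\bar x$. So by (c) there are families which select such a certificate $c_r(\bar x)$, together with its type $\epsilon_r(\bar x)\in\{0,1\}$. By Proposition 16(ii), take $q_{r+1}\leq q_r$ with reservoir $B'$ which covers $(E,X)$ for every entry $(E,X,a)$ of every $c_r(\bar x)$.

*Claim.* If $q_{r+1}$ permits a certificate $d$ for $\bar x$ of type $1-\epsilon_r(\bar x)$, then some entry of $d$ is contained in $q_{r+1}$ but not in $q_r$.

Since Case 1 fails, an entry $(E,X,a)$ of $c_r(\bar x)$ clashes with an entry $(E,Y,b)$ of $d$. Both are permitted by $q_r$, so neither is contained in $q_r$. In particular $a\in B$. If $E(X,Y)$ holds, then $q_{r+1}$ covers $(E,Y)$. If it fails, then $b=a\notin B'$. In either case $q_{r+1}$ can permit $(E,Y,b)$ only by containing it. This proves the claim.

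Now pass to $q_{2k+1}$. Let $Z$ consist of the $\bar x$ such that $\epsilon_r(\bar x)=1$ for at least $k+1$ values of $r\leq2k$. This relation belongs to $\mathcal M$.

If $\bar x\in Z$, then by the claim a $0$-certificate for $\bar x$ permitted by $q_{2k+1}$ would have $k+1$ distinct entries. This is impossible, so $\varphi_0(\bar x)$ will fail. Likewise $\varphi_1(\bar x)$ will fail if $\bar x\notin Z$. So if the two formulas are complementary, then $\varphi_1$ defines $Z$. ∎

We regard models of second-order arithmetic as $L$-structures by coding relations as sets. In a model of $\mathsf{ACA}_0$, axiom (d) holds and the large concepts are the infinite sets.

**Theorem 18.** Let $\mathcal M$ be a countable model of $\mathsf{ACA}_0+\mathsf{Base}[\mathcal E]$ which satisfies $\mathsf{DC}$ for $\Sigma^1_1(\mathcal E)$-formulas. Then $\mathcal M$ has an expansion to a model of $\Sigma^1_1[\mathcal E]$.

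*Proof.* The odd stages are as before. Let $\theta$ be an arithmetical formula, in which operators may now apply to sections. Suppose that $q$ covers all sections of the relations at which $\theta$ is evaluated, for each $E$ occurring in $\theta$. Let $\theta^q$ be the $\mathcal E$-arithmetical formula which reads $\partial_EU=a$ as "$q$ contains $(E,U,a)$". If $q$ is some $p_m$, then $\theta^q$ is equivalent to $\theta$ in the expansion. So arithmetical comprehension follows from (b).

At an even stage we treat an instance of choice, with antecedent $\forall n\,\exists\bar X\,\theta(n,\bar X)$. Say that $q$ *verifies $n$ with $\bar X$* if it covers the sections just mentioned and $\theta^q(n,\bar X)$ holds. Let $p$ be the current condition.

Suppose that there are $q\leq p$ and $n$ such that no extension of $q$ verifies $n$. Then we pass to $q$, and the antecedent will be false.

Suppose not. Let $\mathcal E_0$ be the finite set of $E$ which occur in $\theta$ or have $D^p_E\neq\emptyset$. We consider only conditions with $D_E$ empty outside $\mathcal E_0$, and these are coded by single sets. Partition $A^p$ into an infinite set $A_\infty$ and a family of infinite sets $A_n$. Put $B_n=A^p\setminus\bigcup_{i<n}A_i$.

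Let $q\leq p$ have reservoir $B_n$. Shrink its reservoir to $A_n$, extend the result to verify $n$, and then reset the reservoir to $B_{n+1}$. This gives a condition $q'\leq q$ which verifies $n$.

All the notions involved are $\mathcal E$-arithmetical. So dependent choice and induction give sequences $(q_n)$ and $(\bar X_n)$ in $\mathcal M$ such that $q_0=p$, each $q_n$ has reservoir $B_n$, and $q_{n+1}\leq q_n$ verifies $n$ with $\bar X_n$. Pass to the union of the $q_n$, with reservoir $A_\infty$. This is a condition below every $q_n$. Hence $\theta(n,\bar X_n)$ will hold for all $n$. ∎

### 3.3 Applications to Conservation and Interpretability

**Corollary 19.** If an $L$-theory $T$ includes $\mathsf{Base}[\mathcal E]$, then $T+\Delta^1_1[\mathcal E]$ is conservative over $T$. In particular, Basic Law V with $\Delta^1_1$-comprehension is conservative over every extension of $\Sigma^1_1\text{-}\mathsf{AC}_0$.

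*Proof.* Apply Theorem 17 to the countable models of $T$. Since equality of concepts is arithmetical, $\Sigma^1_1\text{-}\mathsf{AC}_0$ proves $\mathsf{Base}[\mathsf{BL}]$. ∎

**Corollary 20.** $\Delta^1_1[\mathsf{BL},\mathsf{RN}]\vdash\sigma^F$ if and only if $\Delta^1_2\text{-}\mathsf{CA}_0\vdash\sigma$.

*Proof.* One direction is Theorem 11. For the other, take a countable model of $\Delta^1_2\text{-}\mathsf{CA}_0+\neg\sigma$, and let $\mathcal E=\{\mathsf{BL},\mathsf{RN}\}$. By Proposition 4(iii), the $\mathcal E$-arithmetical formulas are $\Delta^1_2$ and the $\Sigma^1_1(\mathcal E)$-formulas are $\Sigma^1_2$. So the model satisfies $\mathsf{Base}[\mathcal E]$, and we can expand it by Theorem 17.

The proof of Theorem 10 applies to the model's own numbers, with $K_n=\{0,\dots,n-1\}$. It shows that $n\mapsto\#K_n$ is an isomorphism onto Frege's natural numbers whose graph is in the model. So $\sigma^F$ fails. ∎

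**Corollary 21.** $\mathsf{PFT}\equiv_{\mathrm I}\mathsf{PA}^2$. Further, if $\sigma$ is $\Pi^1_4$ and $\mathsf{PFT}\vdash\sigma^F$, then $\mathsf{PA}^2\vdash\sigma$.

*Proof.* By Theorem 18, every countable model of $\mathsf{PA}^2+\mathsf{DC}$ expands to a model of $\mathsf{PFT}$. The second claim follows as in Corollary 20, using Proposition 4(iv).

Let $W$ be a finite subtheory of $\mathsf{PFT}$. To secure the axioms of $W$, the proof of Theorem 18 needs only a finite subtheory $T$ of $\mathsf{PA}^2+\mathsf{DC}$. The construction is an arithmetical recursion relative to the satisfaction relation of a countable model, so $\mathsf{PA}^2$ proves $\mathrm{Con}(T)\to\mathrm{Con}(W)$. By Proposition 4(iv), it proves $\mathrm{Con}(T)$. So $\mathsf{PFT}\leq_{\mathrm I}\mathsf{PA}^2$ by Proposition 4(i). The converse is Walsh's theorem [24]. ∎

In particular, by Proposition 4(ii), no subtheory of $\mathsf{PFT}$ interprets third-order arithmetic or Zermelo set theory.

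The next construction lifts the hyperarithmetic model of [22, §3.3] by one level.

**Theorem 22.** $\Delta^1_1[\mathsf{BL},\mathsf{RN}]\equiv_{\mathrm I}\Sigma^1_1[\mathsf{BL},\mathsf{RN}]\equiv_{\mathrm I}\Delta^1_2\text{-}\mathsf{CA}_0$.

*Proof.* By Theorem 11, it suffices to interpret $\Sigma^1_1[\mathsf{BL},\mathsf{RN}]$ in $\Delta^1_2\text{-}\mathsf{CA}_0$. We work in the latter theory and use Proposition 4(iii) freely.

By Kondo's theorem [20, §VI.2], let $\pi(e,X)$ be a $\Pi^1_1$-formula which uniformizes a universal lightface $\Pi^1_1$-formula. Call $e$ *good* if $\pi(e,X)$ has a solution, and let $X_e$ be that unique solution. Let $\mathcal D$ be the class of the sets $Y_e=X_e[0]$. We interpret objects as numbers and relations as members of $\mathcal D$. Note that:

$(*)$ If a $\Sigma^1_2$-formula with number parameters and parameters from $\mathcal D$ has a solution, then it has one in $\mathcal D$.

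To see this, join the solution, its existential witness, and the sets $X_e$ behind the parameters into one set. The requirement on this set is $\Pi^1_1$ with only number parameters, so some $X_{e'}$ satisfies it. By $(*)$, the class $\mathcal D$ is closed under sections, and isomorphism is absolute to it.

Let $W(e,X)$ be the Kleene–Brouwer order which is well-founded just when $\pi(e,X)$ holds. Order the good $e$ first by the length of $W(e,X_e)$ and then by size, and call this linear order $\prec$. Given $X_e$, the statement "$e'$ is good and $e'\prec e$" is $\Sigma^1_1$. It asserts the existence of a set $X'$ and an isomorphism of $W(e',X')$ with a suitable initial segment of $W(e,X_e)$. Collecting these isomorphisms by choice, we see that every non-empty set of predecessors of $e$ has a $\prec$-least element.

Let $E$ be $\mathsf{BL}$ or $\mathsf{RN}$, and let $R\in\mathcal D$. Define $\partial_ER$ to be the $\prec$-least $e$ with $E(Y_e,R)$. It exists, because the set of such indices below a given one exists by $\Delta^1_2$-comprehension. The abstraction principles clearly hold. The equation $\partial_ER=e$ is $\Sigma^1_2$, since it says
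$$\exists X\Big[\pi(e,X)\ \&\ E(X[0],R)\ \&\ \forall e'\big(e'\not\prec e\ \vee\ \exists X'(\pi(e',X')\ \&\ \neg E(X'[0],R))\big)\Big].$$

Since the operators are total on $\mathcal D$, arithmetical formulas containing them are $\Delta^1_2$ at arguments from $\mathcal D$. Since membership in $\mathcal D$ is $\Sigma^1_2$, the $\Sigma^1_1$-formulas are interpreted by $\Sigma^1_2$-formulas. Thus $\Delta^1_2$-comprehension and $\Sigma^1_2$-choice provide the relations demanded by the two schemata. In each case the demand is a $\Sigma^1_2$ condition with parameters from $\mathcal D$, so by $(*)$ it is met in $\mathcal D$. ∎

## 4. Logical Abstraction Principles and First-Order Peano Arithmetic

### 4.1 Arithmetic from Logical Abstraction on Concepts

We work in $\Delta^1_1[\mathsf{Log}_1]$. Let $\Phi(X)$ be a pure formula with no other free variables. Pure formulas are provably invariant under permutations, so the formula $\Phi(X)\leftrightarrow\Phi(Y)$ belongs to $\mathsf{Log}_1$. If $\Phi$ holds of some $X_0$, then $\Phi(X)$ is equivalent to the equation between the corresponding abstracts of $X$ and $X_0$. This device is from [24]. By Proposition 5,
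$$\{\bar x:\Phi(R[\bar x])\}\text{ exists for every family }R.\tag{2}$$

**Definition 23.** A *finite ordering* is a linear order in which each non-empty subconcept has a least and a greatest element. A concept is *finite* if it carries a finite ordering.

**Proposition 24.** Let $\varphi(X)$ be pure, with any parameters. Suppose that $\varphi(\emptyset)$ holds, and that $\varphi(X)$ implies $\varphi(X\cup\{a\})$ for all finite $X$ and all $a$. Then $\varphi$ holds of all finite concepts.

*Proof.* Let $\Phi(X)$ say that $X$ is finite and that $\varphi(X)$ holds for all values of the parameters which satisfy the two hypotheses. Then $\Phi$ holds of $\emptyset$ and is preserved by adding an object.

Given a finite ordering, the concept of those $x$ for which $\Phi(\{y:y\leq x\})$ fails exists by (2). It has no least element, since each $x$ is either first or has an immediate predecessor. So it is empty, and $\Phi$ holds of the whole field. ∎

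**Proposition 25.** The finite concepts, taken up to equinumerosity and with cardinal sum and product, satisfy the Peano axioms, with induction for all pure formulas.

*Proof.* Subconcepts and bijective images of finite concepts are finite. Proposition 24 shows that the union of two finite concepts is finite, and that every linear order on a finite concept is a finite ordering. It also shows that no finite concept injects properly into itself, where the inductive step is [22, Prop. 18(i)].

It follows that $V$ is not finite. Otherwise $x\mapsto\#\{y:y\leq x\}$ would be an injection of $V$ into itself which omits $\#\emptyset$. So an object can be added to any finite concept. Thus successor is total, and it is injective by (1).

Say that $Z$ is a sum of $X$ and $Y$ if it is a disjoint union of copies of them. Say that it is a product if some ternary relation is a bijection from $X\times Y$ onto $Z$. These are pure formulas, and they determine $Z$ up to equinumerosity. Induction on $Y$ shows that finite sums and products exist and satisfy the recursion equations. The induction schema is Proposition 24. ∎

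Let $\sigma^{\mathrm{fin}}$ be the resulting translation of a sentence $\sigma$ of first-order arithmetic.

### 4.2 Models with Finite Supports

The following model is an arithmetized version of Fraenkel's basic permutation model.

**Theorem 26.** Every theory between $\Delta^1_1[\mathsf{Log}_1]$ and $\Sigma^1_1[\mathsf{Log}]$ is mutually interpretable with $\mathsf{PA}$. It proves $\sigma^{\mathrm{fin}}$ if and only if $\mathsf{PA}\vdash\sigma$.

*Proof.* Given Proposition 25, it suffices to interpret $\Sigma^1_1[\mathsf{Log}]$ in $\mathsf{PA}$ so that $\sigma^{\mathrm{fin}}$ becomes equivalent to $\sigma$. We work in $\mathsf{PA}$, and permutations move only finitely many numbers.

A relation is *supported* by a finite set $K$ if it is invariant under the permutations which fix $K$ pointwise. An $n$-ary relation supported by $K$ is determined by its restriction to $K$ and $n$ further points. So these relations have numerical codes, and every definable relation with a finite support has a code. Interpret objects as numbers, and relations as the finitely supported relations.

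The verification below, in the case with no operators, shows that this structure satisfies $\Sigma^1_1[\emptyset]$. So each $E\in\mathsf{Log}$ is an equivalence relation there and satisfies $E(R,\pi R)$. Put $\partial_ER=2c$, where $c$ is the least code of a relation equivalent to $R$. Then the abstraction principles hold, and $\partial_E(\pi R)=\partial_ER$.

Fix an arithmetical formula $\theta(\bar x,\bar X)$ with all free variables shown. Up to permutation, there are only finitely many sections of relations which have the arities of $\bar X$ and have supports of size at most $k$. So the values of the operators of $\theta$ on such sections lie below some $b(k)$. By induction on terms and formulas:

$(\dagger)$ If $\bar X$ have supports of size at most $k$, and $\pi$ fixes each even number below $b(k)$, then $\theta(\bar x,\bar X)\leftrightarrow\theta(\pi\bar x,\pi\bar X)$.

Thus an arithmetical formula whose parameters are supported by $K$ defines a relation supported by $K\cup[0,b(|K|))$. This gives arithmetical comprehension.

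For choice, suppose that $\forall\bar x\,\exists\bar X\,\theta(\bar x,\bar X)$, where $\bar x$ has length $m$ and we suppress the parameters. We define finite sets $K_0\subseteq\cdots\subseteq K_{m+1}$. Let $K_0$ support the parameters. Given $K_i$, let $O_i$ consist of the first $m$ odd numbers outside $K_i$. For each $\bar z\in(K_i\cup O_i)^m$, take the least witness $\bar X_{\bar z}$. Let $k$ bound the sizes of supports of these witnesses and of the parameters. Let $K_{i+1}$ include $K_i$, $O_i$ and $[0,b(k))$, and support all these witnesses.

Given $\bar x$, let $i\leq m$ be least such that no coordinate of $\bar x$ lies in $K_{i+1}\setminus K_i$. Let $\pi$ exchange the distinct coordinates of $\bar x$ outside $K_{i+1}$, in order of first occurrence, with the first elements of $O_i$. Put $\bar z=\pi\bar x$. Since $\pi$ fixes $K_i$ and the even numbers below $b(k)$, we have $\theta(\bar x,\pi\bar X_{\bar z})$ by $(\dagger)$. Define $\bar R[\bar x]=\pi\bar X_{\bar z}$.

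Suppose that $\rho$ fixes $K_{m+1}$ pointwise. Then $\rho\bar x$ determines the same $i$ and $\bar z$, and its permutation agrees with $\rho\pi$ on $K_{i+1}$. So $\bar R[\rho\bar x]=\rho(\bar R[\bar x])$. Hence $\bar R$ is supported by $K_{m+1}$, and choice holds.

Finally, no finitely supported relation linearly orders an unbounded set, since we could exchange two of its elements outside the support. So the finite concepts are the bounded sets, and $\sigma^{\mathrm{fin}}$ is equivalent to $\sigma$. ∎

### 4.3 Adding Basic Law V

Let $\mathsf{PA}^2_*$ be second-order arithmetic with the full induction schema, but with comprehension only for formulas $\Phi(n)$ having no other free variables. By a theorem of Friedman [9], it is equiconsistent with $\mathsf{PA}^2$ (see also [15, §1]).

The proof in [24] abstracts on relations in order to handle parameters. The next theorem shows that abstraction on concepts already has the same consistency strength. Its idea is related to the half of the Barwise–Schlipf theorem [3] which derives saturation from comprehension.

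**Theorem 27.** The theory $\Sigma^1_1[\mathsf{BL},\mathsf{Log}_1]$ interprets $\mathsf{PA}^2_*$. Hence it is equiconsistent with $\mathsf{PA}^2$.

*Proof.* Interpret numbers as in Proposition 25. For a function $f:V\to V$, let $f^n(a)=b$ say that there is an *iteration* from $a$ to $b$ of length $n$. This is a function on a finite ordering of size $n+1$, with first value $a$ and last value $b$, in which each later value is $f$ of the previous one. By Proposition 24, the object $f^n(a)$ exists uniquely, and $f^{n+1}(a)=f(f^n(a))=f^n(f(a))$.

Interpret sets as triples $(f,a,B)$, up to coextensiveness, where $n$ is a member if $f^n(a)\in B$. Every formula of second-order arithmetic now translates to a pure formula, so full induction holds. Given $\Phi(n)$ with no other free variables, we must find a triple which codes it.

Let $f_0\langle u,v\rangle=v$, let $f_0$ fix non-pairs, and let $B_0=\{\langle\top,v\rangle:v\in V\}$. Induction on $n$ shows that
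$$\forall m\,\exists a\,\forall j<n\,\big(f_0^j(a)\in B_0\leftrightarrow\Phi(m+j)\big).\tag{3}$$
For the step, take a witness $a'$ for $m+1$, and use $\langle\top,a'\rangle$ or $\langle\bot,a'\rangle$ according as $\Phi(m)$ holds or fails.

If some $(f_0,a,B_0)$ codes $\Phi$, we are done. Otherwise, for each $a$ there are a finite concept $Y$, a linear order on it, and an iteration of $f_0$ from $a$ along this order, whose last value lies in $B_0$ just when $\Phi(|Y|-1)$ fails. Both finiteness and $\Phi$ are expressed by equations between abstracts, so this statement is $\Sigma^1_1$.

Choice gives a family of such finite orderings $(Y_a,<_a)$. By (3), their sizes are unbounded. So the numbers are exactly the sizes of the concepts $S_{a,x}=\{y:y<_ax\}$ with $x\in Y_a$.

By Proposition 5, there is a function $f$ which sends each $\#S_{a,x}$ to $\#(S_{a,x}\cup\{x\})$ and fixes all other objects. By (2), there is a concept $B=\{\#S_{a,x}:\Phi(|S_{a,x}|)\}$. Let $g$ be any iteration of $f$ from $\#\emptyset$. The concept of those $y$ with $g(y)\neq\#\{y':y'<y\}$ exists and has no least element, so it is empty. Hence $(f,\#\emptyset,B)$ codes $\Phi$.

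The equiconsistency now follows from Friedman's theorem and Corollary 21. ∎

## 5. Barwise–Schlipf Models of Basic Law V together with Hume's Principle

It remains to show that $\mathsf{RN}$ cannot be replaced by $\mathsf{HP}$. The fields which carry Hume's Principle in [22, §§4.2–4.3] are shown there not to carry Basic Law V. So we build a new structure, by repeatedly adding generic functions.

Generic expansions of this kind go back to Winkler [25] (cf. [16]). The property we preserve is a form of the elimination of Ramsey quantifiers (cf. [2]). In this section, a structure is *decidable* if its universe is $\omega$ and its elementary diagram is computable.

### 5.1 Elastic Structures and Generic Matchings

**Definition 28.** A *template* of width $n\geq1$ is a formula $\theta$ with parameter variables $\bar y$ and a tuple of variables $x_s$ for each non-empty $s\subseteq\{1,\dots,n\}$. The length of $x_s$ depends only on $|s|$, and may be zero.

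A *solution* over $\bar b$ on a finite set $I\subseteq\omega$ assigns a tuple $a_s$ to each non-empty $s\subseteq I$ with $|s|\leq n$. We require that $\theta$ hold of $\bar b$ and $(a_s)_{s\subseteq u}$ for each $n$-element $u\subseteq I$, identified in increasing order with $\{1,\dots,n\}$. The *size* of the solution is $|I|$.

A structure is *elastic* if from $\theta$ one can compute $N(\theta)\geq n$ such that, over any $\bar b$, if there is a solution of size $N(\theta)$ then there are solutions of all finite sizes.

Apply this to the template which says that $x_{\{1\}}$ and $x_{\{2\}}$ are distinct solutions of $\varphi(\cdot,\bar y)$. It shows that in an elastic structure the finite sets of the form $\varphi(\cdot,\bar b)$ have a size bound computable from $\varphi$. In particular, "$\varphi(\cdot,\bar y)$ is infinite" is definable.

**Proposition 29.** The structure $(\omega,0,1)$ is decidable and elastic.

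*Proof.* By quantifier elimination we may assume that $\theta$ is a Boolean combination of equations, and we count $0$ and $1$ among $\bar b$. By the finite Ramsey theorem, a large enough solution has a set $H$ of $3n$ indices on which the equations among the coordinates of $a_s$, $a_t$ and $\bar b$ depend only on how $s$ and $t$ are interleaved.

On any finite $I$, call two coordinate positions or parameters equivalent if the corresponding equation holds on $H$. This relation is transitive, because three positions involve at most $3n$ indices. Give the classes distinct values, respecting $\bar b$. The result is a solution on $I$. ∎

**Definition 30.** Let $M$ be decidable and elastic. Let $P\subseteq M^d$ be non-empty and $\emptyset$-definable, and let $\sim_1,\sim_2$ be $\emptyset$-definable equivalence relations on $P$. Write $\sim_0$ for equality.

Two elements of $P$ *conflict* if they are distinct and equivalent under $\sim_1$ or $\sim_2$. A *matching* is a subset of $P$ without conflicts. A *$k$-family* is a set $\mathcal A\subseteq P^k$, definable with parameters, each member of which enumerates a matching, possibly with repetitions. A finite matching $p$ *blocks* $\mathcal A$ if each member of $\mathcal A$ has a coordinate which conflicts with an element of $p$.

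**Proposition 31.** From a formula defining $k$-families $\mathcal A$, one can compute a bound, independent of the parameters, on the size of the minimal matchings which block $\mathcal A$.

*Proof.* For $J\subseteq\{1,\dots,k\}\times\{0,1,2\}$, consider the following template $\alpha_J$ of width $2$. It concerns two tuples $w,w'$ and has an additional parameter $c\in P^k$. It says that:

- $w,w'\in\mathcal A$;
- $w^j\sim_\epsilon c^j\sim_\epsilon w'^j$ for $(j,\epsilon)\in J$;
- $w^j\not\sim_\epsilon w'^j$ for $(j,\epsilon)\notin J$.

Let $p=\{e_1,\dots,e_r\}$ be a minimal blocking matching. For each $i$, pick $w_i\in\mathcal A$ which conflicts with no element of $p$ other than $e_i$. Suppose that $r$ exceeds a suitable Ramsey number. Then there is a subsequence, of length at least $3$ and at least every $N(\alpha_J)$, on which for each $(j,\epsilon)$ the $w_i^j$ are either all $\sim_\epsilon$-equivalent or pairwise inequivalent. Let $J$ consist of the pairs of the first kind, and let $c$ be the first term. By elasticity, $\alpha_J$ has a solution of size greater than $2kr$.

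Fix $e\in p$, a coordinate $j$, and $\epsilon\in\{1,2\}$. If $(j,\epsilon)\notin J$, then $e$ is $\sim_\epsilon$-equivalent to the $j$th coordinate of at most one term of this solution.

Suppose instead that $(j,\epsilon)\in J$ and $e\sim_\epsilon c^j$. At least two terms $w_i$ of the subsequence have $e_i\neq e$, and for these we must have $w_i^j=e$. So $(j,0)\in J$ and $c^j=e$. Then the $j$th coordinate of every term of the solution is $e$ itself, which causes no conflict.

Hence at most $2kr$ terms of the solution conflict with $p$. This contradicts the assumption that $p$ blocks $\mathcal A$. ∎

**Proposition 32.** There is a matching $G$ such that $(M,G)$ is decidable and elastic, and:

$(\ddagger)$ every $k$-family either has a member included in $G$ or is blocked by a finite subset of $G$.

Programs for the diagram and the bounds of $(M,G)$ can be computed from those of $M$.

*Proof.* Enumerate the $k$-families, for all $k$. At each step, decide whether the next family has a member which does not conflict with the finite matching built so far. If so, add such a member. The union $G$ is computably enumerable and satisfies $(\ddagger)$. It is non-empty, by $(\ddagger)$ applied to $P$.

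Call a formula *basic* if it has the form $\exists w\,(w\subseteq G\ \&\ \psi)$, where $w$ is a tuple of elements of $P$ and $\psi$ is a formula of $M$. Atomic formulas are equivalent to basic ones. Basic formulas are closed under conjunction and existential quantification.

For negation, let $\mathcal A$ be the family of tuples $w$ which enumerate matchings and satisfy $\psi$. By $(\ddagger)$, no member of $\mathcal A$ is included in $G$ just when a finite subset of $G$ blocks $\mathcal A$. By Proposition 31 the size of this subset can be bounded, and so this statement is basic.

Thus every formula is effectively equivalent to a basic one. True basic sentences can be enumerated, so $(M,G)$ is decidable.

For elasticity, let $\theta\equiv\exists w\,(w\subseteq G\ \&\ \psi)$ be a template of width $n$, where $w=(w^1,\dots,w^k)$. For $n$-element sets $u,u'$, write $u<u'$ if $\max u<\min u'$. For $J\subseteq\{1,\dots,k\}$, we define a template $\theta_J$ of $M$ of width $2n$. It has the tuples of $\theta$, an additional tuple $w_u$ for each $n$-element set $u$, and additional parameters $c^j$ for $j\in J$. It says that:

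1. $\psi$ holds on each $u$, with witness $w_u$;
2. the $w_u$ together form a matching;
3. $w^j_u=c^j$ for $j\in J$;
4. $w^j_u\neq w^j_{u'}$ for $j\notin J$ and $u<u'$.

Take a solution of $\theta$ over $\bar b$, and choose witnesses $w_u\subseteq G$. If its size exceeds a suitable Ramsey number, there is a set $H$ of $n+\max_JN(\theta_J)$ indices on which, for each $j$, the truth value of $w^j_u=w^j_{u'}$ is the same for all $u<u'$. Let $J$ be the set of $j$ for which it is true. Let $u^*$ consist of the last $n$ elements of $H$, and put $c^j=w^j_{u^*}\in G$ for $j\in J$. On $H\setminus u^*$ we have a solution of $\theta_J$. So $\theta_J$ has solutions of all sizes over $\bar b,\bar c$.

Fix $\ell\geq2n$. Let $\mathcal A$ be the family of the tuples $(w_u)_u$ which occur in solutions of $\theta_J$ on $\{1,\dots,\ell\}$. If a member of $\mathcal A$ is included in $G$, then $\theta$ has a solution of size $\ell$, as required. So suppose for a contradiction that a finite $p\subseteq G$ blocks $\mathcal A$.

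Take a solution of $\theta_J$ whose index set consists of $2k|p|+1$ consecutive intervals of length $\ell$. The $c^j$ lie in $G$, so they do not conflict with $p$. Fix $e\in p$, $j\notin J$ and $\epsilon\in\{1,2\}$. By clauses 2 and 4, there are no $u<u'$ with $w^j_u\sim_\epsilon e\sim_\epsilon w^j_{u'}$. So the intervals $[\min u,\max u]$ for which $w^j_u\sim_\epsilon e$ meet pairwise, and hence have a common point.

Mark one such point for each $(e,j,\epsilon)$. One of our intervals of length $\ell$ contains no marked point. The restriction of the solution to that interval gives a member of $\mathcal A$ which does not conflict with $p$. This is a contradiction. ∎

### 5.2 Application to Basic Law V and Hume's Principle

**Theorem 33.** Provably in $\mathsf{ACA}_0$, there is a decidable structure $M$, with two distinct constants $0$ and $1$, such that effectively in the formulas concerned:

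(a) the finite sets of the form $\varphi(\cdot,\bar b)$ have bounded size;

(b) the infinite sets of tuples of the form $\varphi(\cdot,\bar b)$ are in bijection with $M$, uniformly definably in $\bar b$;

(c) each $\emptyset$-definable equivalence relation on $M^k$ has a $\emptyset$-definable set of representatives.

*Proof.* Start with $(\omega,0,1)$ and apply Proposition 32 repeatedly. Schedule the steps so that each formula of the final signature is treated after its symbols have been introduced. Elasticity at each stage gives (a).

For (c), take $P=M^k$, and let both $\sim_1$ and $\sim_2$ be the given equivalence relation. Applying $(\ddagger)$ to singletons shows that $G$ meets every class, and it does so only once.

For (b), let $P$ consist of the $(\bar y,\bar x,z)$ such that $\varphi(\bar x,\bar y)$ holds and $\varphi(\cdot,\bar y)$ is infinite. Skip the step if $P$ is empty. Let $\sim_1$ be agreement on $(\bar y,\bar x)$, and let $\sim_2$ be agreement on $(\bar y,z)$. Given $\bar y$ and $\bar x$, a finite matching can block $\{(\bar y,\bar x,z):z\in M\}$ only if it has an element beginning with $(\bar y,\bar x)$. So by $(\ddagger)$, the matching $G$ has such an element. The same argument applies to $(\bar y,z)$, since $\varphi(\cdot,\bar y)$ is infinite. So the sections of $G$ are the required bijections.

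The programs for the stages are computed uniformly, and their correctness at a given stage is an arithmetical statement. The proofs in §5.1 use only the finite Ramsey theorem and arithmetical induction. So the whole construction goes through in $\mathsf{ACA}_0$. ∎

The last step follows the method of Barwise–Schlipf, Ferreira–Wehmeier and Walsh ([3], [7], [22, §§4.1, 4.4]).

**Theorem 34.** $\mathsf{PA}$ proves the consistency of $\Sigma^1_1[\mathsf{BL},\mathsf{HP}]$. Hence $\Sigma^1_1[\mathsf{BL},\mathsf{HP}]<_{\mathrm I}\mathsf{PA}$.

*Proof.* We work in $\mathsf{ACA}_0$, which is conservative over $\mathsf{PA}$. Let $M^*$ be a countable recursively saturated model of the theory of $M$, given with its satisfaction relation [20, §IX.4]. Properties (a)–(c) pass to $M^*$. By (b) it has a definable pairing function, and by (c) it has definable Skolem functions. Let the relations be those definable in $M^*$ with parameters.

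Put $\iota_0(x)=\langle1,x\rangle$ and $\iota_{n+1}(x)=\langle0,\iota_n(x)\rangle$. These are injections with disjoint ranges. Let $\#X=\iota_0(0)$ if $X$ is infinite, and let $\#X=\iota_{n+1}(0)$ if $X$ has $n$ elements. Hume's Principle holds by (b).

Enumerate the formulas in two free variables as $\theta_n(x,y)$. By (c), choose representatives for the relation "$y$ and $y'$ define the same set via $\theta_n$". Given $X$, let $n$ be least such that $X=\theta_n(\cdot,b)$ for some $b$. Take this $b$ to be the representative, and put $\partial X=\iota_n(b)$. Basic Law V holds.

For each formula $\rho(x,\bar y)$, the maps $\bar y\mapsto\#\rho(\cdot,\bar y)$ and $\bar y\mapsto\partial\rho(\cdot,\bar y)$ are definable, effectively in $\rho$. For $\#$ this follows from (a). For $\partial$, pairing turns $\rho$ into some $\theta_n$, and only the indices up to $n$ need be considered.

So if we substitute formulas $\bar\rho$ with parameters $\bar b$ for the relation variables of an arithmetical formula $\theta(\bar x,\bar X)$, we effectively obtain an equivalent first-order formula $\theta^{\bar\rho}(\bar x,\bar b)$. This gives arithmetical comprehension.

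Suppose that $\forall\bar x\,\exists\bar X\,\theta(\bar x,\bar X)$. Then $M^*$ omits the computable type consisting of the formulas $\forall\bar b\,\neg\theta^{\bar\rho}(\bar x,\bar b)$ for all $\bar\rho$. By recursive saturation, finitely many $\bar\rho$ suffice for all $\bar x$. For each $\bar x$, take the first of these which works, and select $\bar b$ by a Skolem function. This defines the relation required by choice.

Every subformula of an axiom is built from arithmetical formulas by a bounded number of connectives and blocks of like quantifiers. So truth for these subformulas is arithmetically definable from the satisfaction relation of $M^*$. Induction on cut-free proofs now shows that the theory is consistent. The second claim follows from Proposition 4(i)–(ii). ∎

## 6. Further Questions

**Question 35.** Theorem 34 gives only an upper bound. What is the exact strength of $\Sigma^1_1[\mathsf{BL},\mathsf{HP}]$?

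**Question 36.** Theorem 18 assumes dependent choice. Does every countable model of $\Sigma^1_1\text{-}\mathsf{AC}_0$ expand to a model of $\Sigma^1_1[\mathsf{BL}]$?

**Question 37.** Does Frege's Theorem survive if $\mathsf{RN}$ is replaced by Cantor's principle for the order types of linear orders? The graphs used in Proposition 7 are not linear orders.

## References

[1] G. A. Antonelli. Notions of invariance for abstraction principles. *Philosophia Mathematica* 18 (2010).

[2] J. T. Baldwin and D. W. Kueker. Ramsey quantifiers and the finite cover property. *Pacific Journal of Mathematics* 90 (1980).

[3] J. Barwise and J. Schlipf. On recursively saturated models of arithmetic. In *Model Theory and Algebra*, Lecture Notes in Mathematics 498. Springer, 1975.

[4] M. Blum and R. Impagliazzo. Generic oracles and oracle classes. *28th Symposium on Foundations of Computer Science*, 1987.

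[5] J. P. Burgess. *Fixing Frege*. Princeton University Press, 2005.

[6] L. Cruz-Filipe and F. Ferreira. The finitistic consistency of Heck's predicative Fregean system. *Notre Dame Journal of Formal Logic* 56 (2015).

[7] F. Ferreira and K. F. Wehmeier. On the consistency of the $\Delta^1_1$-CA fragment of Frege's Grundgesetze. *Journal of Philosophical Logic* 31 (2002).

[8] K. Fine. *The Limits of Abstraction*. Oxford University Press, 2002.

[9] H. Friedman. On the necessary use of abstract set theory. *Advances in Mathematics* 41 (1981).

[10] H. Friedman and L. Stanley. A Borel reducibility theory for classes of countable structures. *Journal of Symbolic Logic* 54 (1989).

[11] M. Ganea. Burgess' PV is Robinson's Q. *Journal of Symbolic Logic* 72 (2007).

[12] P. Hájek and P. Pudlák. *Metamathematics of First-Order Arithmetic*. Springer, 1998.

[13] R. K. Heck. The consistency of predicative fragments of Frege's Grundgesetze der Arithmetik. *History and Philosophy of Logic* 17 (1996).

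[14] H. Hodes. Logicism and the ontological commitments of arithmetic. *Journal of Philosophy* 81 (1984).

[15] V. Kanovei and V. Lyubetsky. The parameterfree Comprehension does not imply the full Comprehension in the 2nd order Peano arithmetic. arXiv:2209.07599.

[16] A. Kruckman and N. Ramsey. Generic expansion and Skolemization in NSOP$_1$ theories. *Annals of Pure and Applied Logic* 169 (2018).

[17] Ø. Linnebo. Predicative fragments of Frege Arithmetic. *Bulletin of Symbolic Logic* 10 (2004).

[18] S. Mackereth and J. Avigad. Two-sorted Frege Arithmetic is not conservative. *Review of Symbolic Logic* 16 (2023).

[19] B. Russell. *Introduction to Mathematical Philosophy*. Allen and Unwin, 1919.

[20] S. G. Simpson. *Subsystems of Second Order Arithmetic*, second edition. Cambridge University Press, 2009.

[21] A. Visser. The predicative Frege hierarchy. *Annals of Pure and Applied Logic* 160 (2009).

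[22] S. Walsh. Comparing Peano arithmetic, Basic Law V, and Hume's Principle. *Annals of Pure and Applied Logic* 163 (2012). arXiv:1407.0436.

[23] S. Walsh. Fragments of Frege's Grundgesetze and Gödel's constructible universe. *Journal of Symbolic Logic* 81 (2016). arXiv:1407.3861.

[24] S. Walsh. The strength of abstraction with predicative comprehension. *Bulletin of Symbolic Logic* 22 (2016). arXiv:1407.3860.

[25] P. M. Winkler. Model-completeness and Skolem expansions. In *Model Theory and Algebra*, Lecture Notes in Mathematics 498. Springer, 1975.

[26] C. Wright. *Frege's Conception of Numbers as Objects*. Aberdeen University Press, 1983.
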